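\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Phaseless Inverse Modified Scattering]{Phaseless Inverse Modified Scattering for One-Dimensional NLS with a General Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
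We prove that a one-dimensional nonlinear Schr\"odinger equation is determined by the map that sends an incoming wave to the energy spectrum of the outgoing wave. No outgoing phase is measured, and only incoming waves of small mass and high frequency are used. The potential is a short-range real measure, with no restriction on its size, bound states or zero-energy resonance. The nonlinearity is inhomogeneous, focusing or defocusing, and its leading term at spatial infinity is a known odd power, such as the long-range cubic one. We recover the potential and the nonlinearity at every amplitude. For a linear equation the same data are independent of the potential, and even the full scattering matrix does not determine a potential with bound states. We also show that an equation in this class whose scattering preserves the spectrum must be the integrable cubic NLS.
\end{abstract}

\maketitle
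\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider the equation
\begin{equation}\label{main}
i\partial_tu=Hu+f(x,|u|^2)u,\qquad H=-\partial_x^2+V,
\end{equation}
on the line, where $V$ is a real measure and $f$ is a real function. The operator $H$ is defined by the form $\|u_x\|_{L^2}^2+\int|u|^2dV$ on $H^1$. For the coefficients below, \eqref{main} is locally well posed in $H^1$ and conserves
\[
M=\int|u|^2dx,\qquad E=\int|u_x|^2dx+\int|u|^2dV+\int\!\!\int_0^{|u|^2}f(x,\rho)\,d\rho\,dx.
\]
Our subject is the following experiment. A known wave is sent in from $t=-\infty$, and only the distribution of its speed at $t=+\infty$ is recorded. If $f=0$, this reveals nothing about $V$. We show that in the nonlinear case it determines both $V$ and $f$.

Throughout, an integer $n\ge1$ and a real number $\lambda\ne0$ are fixed.

\begin{definition}\label{def:adm}
The pair $(V,f)$ is admissible if the following hold for some $\gamma>2$.
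\begin{enumerate}
\item $V$ is the sum of a finite real measure with compact support and a real function bounded by $C\la x\ra^{-\gamma}$.
\item $f(x,\rho)=\rho^nb(x,\rho)$, where $b$ is real and $C^2$, with derivatives of order at most two bounded on $\R\times[0,R]$ for every $R$. There is $b_\infty\in C^2([0,\infty))$ with $b_\infty(0)=\lambda$ and
\[
|b(x,\rho)-b_\infty(\rho)|+|\partial_xb(x,\rho)|\le C_R\la x\ra^{-\gamma},\qquad 0\le\rho\le R.
\]
\end{enumerate}
We call $c(x):=b(x,0)$ the leading coefficient.
\end{definition}

There is no spectral assumption on $H$ and no sign or growth condition on $f$. The coefficient $c$ may vanish on intervals. The main case is $n=1$. It includes the nonlinearity $\lambda(1+a)|u|^2u$, as well as cubic--quintic and saturable ones, with delta potentials of either sign. In this case scattering requires a logarithmic phase correction; see \cite{Oz,HN} for $V=0$ and \cite{GPR,MMS} for potentials without bound states. Put $\lambda_*=\lambda$ if $n=1$, and $\lambda_*=0$ if $n\ge2$.

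We now define the data. Denote the free wave with profile $\phi$ by
\[
w_0[\phi](t,x)=(2\pi)^{-1/2}\int e^{ikx-itk^2}\phi(k)\,dk.
\]
A solution $u$ has \emph{incoming profile} $\phi\in C_c^\infty(\R\setminus\{0\})$ if
\begin{equation}\label{incoming}
\big\|u(t)-w_0\big[\phi\,e^{\frac i2\lambda_*|\phi|^2\log|t|}\big](t)\big\|_{H^1}=O(|t|^{-3/4}),\qquad t\to-\infty.
\end{equation}
Let $\cB_{V,f}$ be the set of $\phi$ that are the incoming profile of exactly one global solution bounded in $H^1$. We will verify that all profiles used in the proofs belong to this set. For $t>0$ define a measure $\mu_t$ by
\[
\int\chi\,d\mu_t=\int\chi\Big(\frac x{2t}\Big)|u(t,x)|^2dx.
\]
By Lemma \ref{lem:velocity}, $\mu_t$ has a weak limit $\mu_+$ as $t\to+\infty$. The \emph{outgoing spectrum} $\cI_{V,f}(\phi)$ is the image of $\mu_+$ under $k\mapsto|k|$. If $u$ has an outgoing profile $W$ in the sense of modified scattering, then
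\[
\cI_{V,f}(\phi)=\big(|W(k)|^2+|W(-k)|^2\big)dk,\qquad k>0.
\]
Thus neither the phase nor the direction of the outgoing wave is recorded. We only use profiles in
\[
\cP_\epsilon=\big\{\phi\in C_c^\infty:\ \|\phi\|_{L^2}+\|\phi\|_{L^\infty}<\epsilon,\ \operatorname{supp}\phi\subset\{|k|>1/\epsilon\}\big\}.
\]

\begin{theorem}\label{thm:unique}
Let $(V,f)$ and $(\tilde V,\tilde f)$ be admissible. Suppose that, for some $\epsilon>0$, we have $\cI_{V,f}=\cI_{\tilde V,\tilde f}$ on $\cP_\epsilon\cap\cB_{V,f}\cap\cB_{\tilde V,\tilde f}$. Then
\[
V=\tilde V\qquad\text{and}\qquad f=\tilde f\ \text{ on }\R\times[0,\infty).
\]
\end{theorem}

In one-dimensional linear scattering, the scattering matrix must be supplemented by one norming constant for each eigenvalue \cite{Ba,DT}. For example, all translates of $-2\operatorname{sech}^2x$ have the same scattering matrix. Weder \cite{We} recovered the potential of a short-range NLS on the line by linearizing the scattering operator, under the assumption that $H$ has no eigenvalues. For $V=0$, Killip, Murphy and Vi\c{s}an \cite{KMV1,KMV2} recovered general nonlinearities, which in one dimension must vanish to quintic order.

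In the long-range case, Chen and Murphy \cite{CM1,CM2} recovered $a$ in $(1+a)|u|^2u$ when $V=0$. Xie \cite{Xie}, whose paper is our starting point, recovered $a$ and $q$ when $V=q\delta_0$ with $q>0$. These three papers use the map from the initial datum at $t=0$ to the complex asymptotic profile. They allow less decay and regularity of $a$ than we do, and \cite{CM2,Xie} prove stability estimates, which we do not address.

To our knowledge, Theorem \ref{thm:unique} is the first result that recovers a general potential, or a general nonlinearity, for the long-range NLS. It also appears to be the first in which nonlinear scattering data on the line remove the need for norming constants. It is an instance of the principle, developed for wave equations in \cite{KLU}, that nonlinear interactions can give more information than the linearized problem.

The same argument gives a rigidity statement.

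\begin{theorem}\label{thm:rigid}
Let $(V,f)$ be admissible. Suppose that, for some $\epsilon>0$,
\[
\cI_{V,f}(\phi)=\big(|\phi(k)|^2+|\phi(-k)|^2\big)dk\qquad\text{for all }\phi\in\cP_\epsilon\cap\cB_{V,f}.
\]
Then $n=1$, $V=0$ and $f(x,\rho)=\lambda\rho$.
\end{theorem}

Conversely, it is classical that small localized solutions of the integrable equation have the same spectrum at $t=\pm\infty$ \cite{ZM}; we do not use this. It explains why $\lambda$ is taken as known. The connection between elastic scattering and integrability was studied by Zakharov and Shulman \cite{ZS} for translation-invariant wave systems.

The proof has two parts. First we show that the leading change in the spectrum is given by a Born formula. The difficulty is that the wave may excite bound states, whose later evolution is not known in this generality. We use perturbation theory up to a long finite time. After that time, convex functions of the velocity are almost increasing, while the energy bounds them from above, and the two inequalities fix the spectrum.

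The Born formula gives the resonant interaction amplitude of four generalized eigenfunctions of $H$. In the second part, one high-frequency limit of this amplitude yields $c$ and the tails of $V$. Another yields the linear scattering matrix, including its phase. Together they determine $V$. Short pulses then determine the rest of $f$.

\subsection*{Notation}
We write $\la x\ra=(1+x^2)^{1/2}$, $s_+=\max(s,0)$ and $\la u,v\ra=\int u\bar v$. The total variation of $V$ is $\|V\|$, and $\|h\|_{BV}=\|h\|_{L^\infty}+\int|dh|$. In integrals over $\{y<x\}$ or $\{y>x\}$ against $dV(y)$, an atom at $y=x$ is counted with weight $1/2$. Finally,
\[
Z_t\phi(x)=(2it)^{-1/2}e^{ix^2/4t}\phi(x/2t).
\]

\section{Linear theory for $H$: eigenfunctions and wave packets}
Let $C_0\ge1$ satisfy $\int\la x\ra\,d|V|\le C_0$. Put $\kappa_0=2C_0+2$, fix any $\kappa_1>\kappa_0$, and let
\[
\Omega=\{k:\kappa_0<|k|<\kappa_1\}.
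\]
Constants in this section depend only on $C_0$ and $\kappa_1$. Since $\|u\|_{L^\infty}^2\le\|u\|_{L^2}\|u_x\|_{L^2}$, the form norm of $H$ is equivalent to the $H^1$ norm. Hence $e^{-itH}$ is bounded on $H^1$, uniformly in $t$.

\subsection{Generalized eigenfunctions}
For $k\ge\kappa_0$ and $\ba=(a_1,a_2)\in\C^2$, consider the system
\begin{equation}\label{AB}
\begin{split}
A(x)&=a_1+\frac1{2ik}\int_{y<x}\big(A+e^{-2iky}B\big)\,dV(y),\\
B(x)&=a_2+\frac1{2ik}\int_{y>x}\big(e^{2iky}A+B\big)\,dV(y).
\end{split}
\end{equation}
On pairs of bounded Borel functions, the integral operator has norm at most $\|V\|/k\le1/2$. It is $C^1$ in $k$ because $V$ has a first moment. So there is a unique bounded solution, it is $C^1$ in $k$, and
\begin{equation}\label{ABbound}
|A|+|B|+|\partial_kA|+|\partial_kB|\lesssim|\ba|,\qquad |dA|+|dB|\lesssim k^{-1}|\ba|\,d|V|,
\end{equation}
uniformly in $k\ge\kappa_0$. The function $\psi_\ba(x,k)=Ae^{ikx}+Be^{-ikx}$ satisfies
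\[
\psi_\ba=a_1e^{ikx}+a_2e^{-ikx}+\frac1{2ik}\int e^{ik|x-y|}\psi_\ba(y,k)\,dV(y).
\]
Thus it is continuous, it solves $-\psi''+V\psi=k^2\psi$, and
\begin{equation}\label{psiprime}
\partial_x\psi_\ba=ik\big(Ae^{ikx}-Be^{-ikx}\big)\quad\text{a.e.}
\end{equation}
The scattering matrix is defined by $S(k)\ba=(A(+\infty),B(-\infty))$. It is $C^1$, and $S(k)=\mathrm{Id}+O(1/k)$. For $k\ge\kappa_0$ we set $\psi(x,k)=\psi_{(1,0)}(x,k)$ and $\psi(x,-k)=\psi_{(0,1)}(x,k)$.

\subsection{Wave packets}
For $\phi\in C_c^1(\Omega)$ let
\[
w[\phi](t,x)=(2\pi)^{-1/2}\int e^{-itk^2}\psi(x,k)\phi(k)\,dk.
\]
For $k>0$ write $\ba(k)=(\phi(k),\phi(-k))$. Set $\phi^-=\phi$, and define $\phi^+\in C^1_c(\Omega)$ by $(\phi^+(k),\phi^+(-k))=S(k)\ba(k)$. Note that $(g\phi)^+=g\phi^+$ when $g$ is even.

\begin{lemma}\label{lem:linear}
We have $w[\phi](t)=e^{-itH}w[\phi](0)$ and $\la w[\phi_1](t),w[\phi_2](t)\ra=\la\phi_1,\phi_2\ra$. Moreover,
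\begin{align}
\|w[\phi](t)-w_0[\phi](t)\|_{H^1}&\lesssim\|V\|\,\|\phi\|_{L^2},\label{L1}\\
\|w[\phi](t)\|_{W^{1,\infty}}&\lesssim\la t\ra^{-1/2}\|\phi\|_{C^1},\label{L2}\\
\|w[\phi](t)-Z_t\phi^\pm\|_{H^1}&\lesssim|t|^{-1/2}\|\phi\|_{C^1}\qquad(\pm t\ge1),\label{L3}\\
\|w[\phi](t)-Z_t\phi\|_{H^1}&\lesssim|t|^{-1}\|\phi\|_{C^2}\qquad(t\le-1).\label{L4}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{L2} follows from \eqref{ABbound}, \eqref{psiprime} and van der Corput's lemma. Define $h_y^\pm$, supported in $\{\pm k>0\}$, by
\[
h_y^\pm(\pm k)=(2ik)^{-1}e^{\mp iky}\psi_{\ba(k)}(y,k),\qquad k>0.
\]
Then $\|h_y^\pm\|_{L^2}\lesssim\|\phi\|_{L^2}$ and $\|h_y^\pm\|_{H^1}\lesssim\la y\ra\|\phi\|_{C^1}$. By \eqref{AB}, for almost every $x$,
\begin{align*}
w[\phi]-w_0[\phi^-]&=\int\big(1_{x>y}\,w_0[h_y^+]+1_{x<y}\,w_0[h_y^-]\big)\,dV(y),\\
w[\phi]-w_0[\phi^+]&=-\int\big(1_{x<y}\,w_0[h_y^+]+1_{x>y}\,w_0[h_y^-]\big)\,dV(y).
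\end{align*}
By \eqref{psiprime}, the $x$-derivatives of the left sides are given by the same formulas with $ikh_y^\pm$ in place of $h_y^\pm$. This proves \eqref{L1}. It follows that $w[\phi]\in C^1(\R;H^1)$. Since it solves the linear equation, it equals $e^{-itH}w[\phi](0)$.

We claim that for $t\le-1$,
\[
\|1_{x>y}\,w_0[h_y^+](t)\|_{L^2_x}\lesssim\la y\ra|t|^{-1}\|\phi\|_{C^1}.
\]
This is trivial if $|y|\ge\kappa_0|t|$. Otherwise $x+\kappa_0|t|>0$ for $x>y$. Integrate by parts in $k$ and write $(x-2tk)^{-1}$ as a Laplace integral, to get
\[
w_0[h_y^+]=i\int_0^\infty e^{-s(x+\kappa_0|t|)}\,w_0\big[\partial_k\big(e^{-s|t|(2k-\kappa_0)}h_y^+\big)\big]\,ds.
\]
The claim follows from Minkowski's inequality and Plancherel's theorem. The other term in the first formula, and both terms in the second formula for $t\ge1$, are symmetric to this one. Therefore
\[
\|w[\phi](t)-w_0[\phi^\pm](t)\|_{H^1}\lesssim|t|^{-1}\|\phi\|_{C^1},\qquad\pm t\ge1.
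\]
Now \eqref{L3} and \eqref{L4} follow from the identities
\begin{equation}\label{Zder}
w_0[\phi](t)=Z_t\,\mathcal Fe^{iy^2/4t}\mathcal F^{-1}\phi,\qquad \partial_xZ_t\phi=Z_t\big(ik\phi+\phi'/2t\big),
\end{equation}
where $\mathcal F$ is the unitary Fourier transform. The formula for inner products follows by letting $t\to-\infty$.
\end{proof}

\section{The direct problem}
We treat weak waves and short pulses together, by studying
\begin{equation}\label{norm}
i\partial_tu=Hu+\delta N(u),\qquad N(u)=F(x,|u|^2)u,\qquad0<\delta\le1.
\end{equation}
Here $V$, $F$ and an auxiliary function $F_\infty(\rho)$ are real and may depend on $\delta$. We assume the following for $0\le\rho\le R$, with constants independent of $\delta$.
\begin{itemize}
\item[(H1)] $\int\la x\ra\,d|V|\le C_0$.
\item[(H2)] $F$ and $F_\infty$ are $C^2$, their derivatives of order at most two are bounded by $C_R$, and $F(x,0)=F_\infty(0)=0$, $F_\infty'(0)=\lambda_*$.
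\item[(H3)] On $\{|x|\ge C_0\delta^{-1/2}\}$, $V$ is a function with $|V|\le C_0x^{-2}$, and $\delta|F-F_\infty|+\delta|\partial_xF|\le C_R\,\rho\,x^{-2}$.
\end{itemize}
Incoming profiles for \eqref{norm} are defined by \eqref{incoming} with $\delta\lambda_*$ in place of $\lambda_*$. Equation \eqref{main} is the case $\delta=1$. The aim of this section is the following result.

\begin{proposition}[Born formula]\label{prop:born}
Let $\phi,g\in C_c^\infty(\Omega)$, with $g$ real and even. For small $\delta$, equation \eqref{norm} has exactly one global solution with incoming profile $\phi$. It is bounded in $H^1$ and, with $T=\delta^{-5/2}$,
\begin{equation}\label{born}
\int g\,d\mu_+=\int g|\phi|^2dk+2\delta\operatorname{Im}\int_{-T}^T\big\la N(w[\phi]),w[g\phi]\big\ra\,dt+O(\delta^{9/8}).
\end{equation}
The constants depend only on $\phi$, $g$, $\kappa_1$ and the constants in \textup{(H1)--(H3)}.
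\end{proposition}

\subsection{Late times}
In this subsection $u$ is a solution of \eqref{norm} that is bounded in $H^1$ for $t\ge0$, and constants may depend on this bound. Put $\rho=|u|^2$ and $j=2\operatorname{Im}(\bar uu_x)$, so that $\rho_t+j_x=0$. Fix a real even $\theta\in C_c^\infty((-1,1))$ with $\int\theta^2=1$. Let $\Lambda$ satisfy $\Lambda''=\theta^2$ and $\Lambda(s)=s_+$ for $|s|\ge1$.

The next lemma uses convex functions of $x/t$, as in the linear theory of the asymptotic velocity \cite{Gr,DG}. A focusing nonlinearity has the wrong sign for that argument. We deal with it by the penalized maximum familiar from the theory of viscosity solutions. The convergence statement serves only to define the data; what we need is the error bound.

\begin{lemma}\label{lem:velocity}
The measures $\mu_t$ converge weakly to a measure $\mu_+$ of mass $M$. If $\kappa\ge1$, $\eta\ge M+1$ and $T\ge4+2C_0\delta^{-1/2}$, then there is $k_*$ with $|k_*-\kappa|\le M/\eta$ such that
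\begin{equation}\label{mono}
\begin{split}
\int(k-\kappa)_+\,d\mu_+\ge{}&\int\Lambda'\Big(\frac{x-2k_*T}{\sqrt T}\Big)\Big(\frac j2-k_*\rho\Big)(T,x)\,dx\\
&-C\big(\eta^{-1}+T^{-1/2}+\delta^2\eta^3T^{-1}\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and $\eta\ge(M+1)/\kappa$. Take $T\ge1$ so large that $\kappa t-\sqrt t\ge\kappa t/2\ge C_0\delta^{-1/2}$ for $t\ge T$. These conditions hold under the hypotheses of \eqref{mono}, and the constants below are uniform for $\kappa\ge1$.

\emph{Step 1: a virial inequality.} With $s=(x-2kt)/\sqrt t$, set
\[
p(t,k)=\int\big(\sqrt t\,\Lambda(s)-\Lambda(x)\big)\rho\,dx+\int_0^t\!\!\int\Lambda'(x)j\,dx\,dt'.
\]
The terms with $\Lambda(x)$ serve only to avoid a moment assumption on $u$. We have $|\partial_kp|\le2tM$ and
\begin{equation}\label{pt}
\partial_tp=\int\Lambda'(s)(j-2k\rho)\,dx+\frac1{2\sqrt t}\int\big(\Lambda(s)-s\Lambda'(s)\big)\rho\,dx.
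\end{equation}
The last term is $O(t^{-1/2})$.

Let $k\ge\kappa/2$ and $t\ge T$. Then $a=\Lambda'(s)$ is supported in $\{x\ge\kappa t/2\}$, where $U=V+\delta F(x,\rho)$ is a bounded function. The local momentum identity reads
\[
\frac d{dt}\int aj=\int a_tj+4a_x|u_x|^2-a_{xxx}\rho+2U(a\rho)_x.
\]
For $H^1$ solutions it is justified by mollifying in $x$. Thus $p(\cdot,k)$ is $C^2$ and, with $v=e^{-ikx}u$,
\[
\partial_t^2p=\int\Big(\frac4{\sqrt t}\,\theta(s)^2|v_x|^2-\frac2t\,s\,\theta(s)^2\operatorname{Im}(\bar vv_x)+2U(a\rho)_x\Big)dx+O(t^{-3/2}).
\]
The middle term is at most $t^{-1/2}\|\theta v_x\|_{L^2}^2+Ct^{-3/2}$ in absolute value. By (H3), replacing $U$ by $\delta F_\infty(\rho)$ costs $O(t^{-2})$. Next,
\[
\int F_\infty(\rho)(a\rho)_x\,dx=\int a_x\Big(\rho F_\infty(\rho)-\int_0^\rho F_\infty\Big)dx=O\Big(t^{-1/2}\int\theta^2\rho^2dx\Big).
\]
Let $m=m(t,k)=\int_{|s|\le1}\rho\,dx$. Then
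\[
\int\theta^2\rho^2dx\le m\|\theta v\|_{L^\infty}^2\lesssim m^{3/2}\|\theta v_x\|_{L^2}+t^{-1/2}m^2.
\]
Using Young's inequality and $2\delta t^{-1}m^2\le\delta^2t^{-1/2}m^3+t^{-3/2}m$, we obtain
\begin{equation}\label{ptt}
\partial_t^2p(t,k)\ge-C\big(t^{-3/2}+\delta^2t^{-1/2}m(t,k)^3\big).
\end{equation}

\emph{Step 2: choice of $k$.} Define the continuous function
\[
\Phi(t)=\max_k\big\{p(t,k)-2t\eta(k-\kappa)^2\big\}.
\]
Every maximizer $k_*$ satisfies $|k_*-\kappa|\le M/(2\eta)\le\kappa/2$, and
\begin{equation}\label{Phi}
0\le\Phi(t)-p(t,\kappa)\le tM^2/(2\eta).
\end{equation}
Comparing $k_*$ with $k_*\pm t^{-1/2}$ gives
\[
\sqrt t\int\big(\Lambda(s+2)+\Lambda(s-2)-2\Lambda(s)\big)\rho\,dx\le4\eta.
\]
The bracket is nonnegative. For $|s|\le1$ it equals $s+2-2\Lambda(s)\ge1$. Hence $m(t,k_*)\le4\eta t^{-1/2}$, and \eqref{ptt} gives
\[
\partial_t^2p(t,k_*)\ge-e(t),\qquad e(t):=C\big(t^{-3/2}+\delta^2\eta^3t^{-2}\big).
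\]
So $\Phi(t)+\int_T^t(t-t')e(t')\,dt'$ is touched from below at every point of $[T,\infty)$ by a $C^2$ function whose second derivative is nonnegative at that point. It is therefore convex. Since $\Phi(t)=O(t)$, the quotient $\Phi(t)/t$ converges. If $k_*$ is a maximizer at time $T$, convexity also gives
\begin{equation}\label{slope}
\lim_{t\to\infty}\frac{\Phi(t)}t\ge\partial_tp(T,k_*)-\frac{M^2}{2\eta}-\int_T^\infty e(t)\,dt.
\end{equation}

\emph{Step 3: passage to the limit.} Since $\eta$ can be arbitrarily large, \eqref{Phi} shows that $p_\infty(\kappa)=\lim p(t,\kappa)/2t$ exists for every $\kappa>0$. The family $(\mu_t)_{t\ge1}$ is tight, because $|\frac d{dt}\int\zeta(x/Y)\rho\,dx|\lesssim1/Y$ for a smooth cutoff $\zeta$. Every limit point $\mu$ satisfies
\[
p_\infty(\kappa)-p_\infty(\kappa')=\int\big((k-\kappa)_+-(k-\kappa')_+\big)d\mu,\qquad\kappa,\kappa'>0.
\]
This determines $\mu$ on $(0,\infty)$. Reflection determines it on $(-\infty,0)$, and the total mass determines $\mu(\{0\})$. So $\mu_t$ converges.

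Finally, $j-2\kappa'\rho\le|u_x|^2/(2\kappa')$, so \eqref{pt} gives $p_\infty(\kappa')\le C/\kappa'$. Letting $\kappa'\to\infty$, we get $p_\infty(\kappa)\le\int(k-\kappa)_+d\mu_+$. Together with \eqref{pt}, \eqref{Phi} and \eqref{slope}, this proves \eqref{mono}.
\end{proof}

The energy gives an inequality in the opposite direction.

\begin{lemma}\label{lem:energy}
We have $\int k^2d\mu_+-C_0^2\,\mu_+(\{0\})\le E+C\delta^2$.
\end{lemma}

\begin{proof}
Let $\beta$ be real with $\beta'\in C_c^\infty$, and let $\zeta\in C_c^\infty$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $0$. In $x$-integrals we evaluate them at $x/2t$. Put $X=\|\partial_x|u|\|_{L^2}$. Since $X\le\|u_x-i\beta'u\|_{L^2}$,
\[
\|u_x\|_{L^2}^2\ge X^2+\int(\beta'j-\beta'^2\rho)\,dx.
\]
The nonlinear part of $E$ is bounded by $C\delta\|u\|_{L^\infty}^2\le\frac12X^2+C\delta^2$. Also, as $t\to\infty$,
\[
\int\rho\,d|V|\le C_0\|\zeta u\|_{L^\infty}^2+o(1)\le C_0\|\zeta u\|_{L^2}X+o(1)\le\tfrac12X^2+C_0^2\|\zeta u\|_{L^2}^2+o(1).
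\]
The identity
\[
\frac d{dt}\Big(2t\int\beta\,d\mu_t\Big)=\int\beta'j\,dx+2\int(\beta-k\beta')\,d\mu_t
\]
shows that the time average of $\int\beta'j\,dx$ tends to $2\int k\beta'd\mu_+$. Averaging the preceding inequalities gives
\[
E+C\delta^2\ge\int\big(2k\beta'-\beta'^2-C_0^2\zeta^2\big)d\mu_+.
\]
Take for $\beta'$ larger and larger cutoffs of $k$, and shrink the support of $\zeta$ to $\{0\}$.
\end{proof}

\subsection{The solution up to time $T$}
From now on $T=\delta^{-5/2}$ and $\ell=\log(1/\delta)$. By (H2), on bounded sets of values of $u$ we have $|D_uN|+|\partial_xD_uN|\lesssim|u|^2$ and $|D_u^2N|\lesssim|u|$. The chain rule gives
\begin{equation}\label{lip}
\|N(z+r_1)-N(z+r_2)\|_{H^1}\lesssim\big(\|z\|_{W^{1,\infty}}+\|r_1\|_{H^1}+\|r_2\|_{H^1}\big)^2\|r_1-r_2\|_{H^1},
\end{equation}
as long as the norms in the bracket are bounded.

\begin{lemma}\label{lem:pert}
Let $\phi,g$ be as in Proposition \ref{prop:born}, and let $\delta$ be small. There is exactly one global solution $u$ of \eqref{norm} with incoming profile $\phi$, and $\sup_t\|u(t)\|_{H^1}\lesssim1$. The difference $r=u-w[\phi]$ satisfies $\|r(T)\|_{H^1}\lesssim\delta\ell$ and
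\begin{equation}\label{bornT}
\operatorname{Re}\big\la r(T),w[g\phi](T)\big\ra=\delta\operatorname{Im}\int_{-T}^T\big\la N(w[\phi]),w[g\phi]\big\ra\,dt+O(\delta^{5/4}).
\end{equation}
\end{lemma}

\begin{proof}
On $(-\infty,-T]$ we follow Ozawa's construction \cite{Oz}. Put
\[
\phi_t=\phi\,e^{\frac i2\delta\lambda_*|\phi|^2\log|t|},\qquad z=w[\phi_t](t),\qquad Z=Z_t\phi_t.
\]
Then $\|Z\|_{W^{1,\infty}}\lesssim|t|^{-1/2}$. By \eqref{L4}, both $z$ and $w_0[\phi_t](t)$ differ from $Z$ by $O(|t|^{-1}\log^2|t|)$ in $H^1$, and
\[
(i\partial_t-H)z=\frac{\delta\lambda_*}{2|t|}\,w[|\phi|^2\phi_t](t)=\delta\lambda_*|Z|^2Z+O_{H^1}(t^{-2}\log^2|t|).
\]
On the support of $Z$ we have $|x|\ge|t|\ge C_0\delta^{-1/2}$ and $\partial_x|Z|^2=O(t^{-2})$. By (H2) and (H3), the function $\delta(F(x,|Z|^2)-\lambda_*|Z|^2)$ is $O(t^{-2})$ in $W^{1,\infty}$. Using \eqref{lip} we conclude that
\[
\mathcal E:=(i\partial_t-H)z-\delta N(z)=O_{H^1}(t^{-2}\log^2|t|).
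\]
By \eqref{lip}, applied around $Z$, the map
\[
v\mapsto-i\int_{-\infty}^te^{-i(t-t')H}\big(\delta N(z+v)-\delta N(z)-\mathcal E\big)(t')\,dt'
\]
is a contraction of the ball $\sup_{t\le-T}|t|^{3/4}\|v(t)\|_{H^1}\le1$ for small $\delta$. Its fixed point gives a solution $u=z+v$ with incoming profile $\phi$.

The mass and energy of $u$ are $O(1)$. As long as $\|u\|_{H^1}\le R$, we have $\frac12\|u_x\|_{L^2}^2\le E+CM+C_R\delta$. By continuity, $u$ is global and uniformly bounded in $H^1$.

Any solution with incoming profile $\phi$ satisfies $\|u(t)\|_{L^\infty}\le C|t|^{-1/2}$ near $t=-\infty$, with $C$ depending only on $\phi$. The difference $d$ of two such solutions satisfies $\|d(t)\|_{L^2}=O(|t|^{-3/4})$ and
\[
\|d(t)\|_{L^2}\le C\delta\int_{-\infty}^t|t'|^{-1}\|d(t')\|_{L^2}\,dt'
\]
there. So $d=0$ for small $\delta$.

Now write $w=w[\phi]$. We have
\begin{equation}\label{rminus}
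r(-T)=w[\phi_{-T}-\phi](-T)+O_{H^1}(T^{-3/4})=O_{H^1}(\delta\ell).
\end{equation}
By \eqref{L2} and \eqref{lip}, for $|t|\le T$,
\[
\|r(t)\|_{H^1}\lesssim\delta\ell+\delta\int_{-T}^t\Big(\la t'\ra^{-1}+\la t'\ra^{-1}\|r\|_{H^1}+\|r\|_{H^1}^3\Big)dt'.
\]
Since $\delta\ell\to0$ and $\delta T(\delta\ell)^2\to0$, a continuity argument gives $\|r\|_{H^1}\lesssim\delta\ell$ on $[-T,T]$. Finally,
\[
\frac d{dt}\operatorname{Re}\la r,w[g\phi]\ra=\delta\operatorname{Im}\la N(u),w[g\phi]\ra.
\]
Replacing $N(u)$ by $N(w)$ changes the integral of the right side by $O(\delta^2\ell^2+\delta^4\ell^3T)$. By \eqref{rminus}, the value of $\operatorname{Re}\la r,w[g\phi]\ra$ at $-T$ is
\[
\operatorname{Re}\la\phi_{-T}-\phi,g\phi\ra+O(T^{-3/4})=O(\delta^2\ell^2+T^{-3/4}),
\]
because $g$ is real. This proves \eqref{bornT}.
\end{proof}

\subsection{The outgoing spectrum}
\begin{proof}[Proof of Proposition \ref{prop:born}]
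Write $u(T)=Z+r_+$ with $Z=Z_T\phi^+$. By \eqref{L3} and Lemma \ref{lem:pert}, $\|r_+\|_{H^1}\lesssim\delta\ell$. Define a signed measure $\mu_*$ by
\[
\int\chi\,d\mu_*=\int\chi\Big(\frac x{2T}\Big)\big(|Z|^2+2\operatorname{Re}\bar Zr_+\big)dx.
\]
It is supported in $\Omega$ and has total variation $O(1)$. Since $g$ is even, \eqref{L3} gives $g(x/2T)Z=w[g\phi](T)+O_{L^2}(T^{-1/2})$. Hence
\[
\int g\,d\mu_*=\int g|\phi|^2dk+2\operatorname{Re}\la r(T),w[g\phi](T)\ra+O(\delta^{5/4}).
\]
In view of \eqref{bornT}, it remains to prove
\begin{equation}\label{goal}
\int g\,d(\mu_+-\mu_*)=O(\delta^{9/8}).
\end{equation}

Let $D=-i\partial_x$. We expand quadratic expressions in $u(T)$, and move derivatives from $r_+$ to the other factor. Terms quadratic in $r_+$ are $O(\delta^2\ell^2)$. By \eqref{Zder}, $D$ acts on $Z$ and on $\frac x{2T}Z$ as multiplication by $x/2T$, up to $O_{L^2}(1/T)$. The potential and nonlinear parts of $E$ are $O(\|u(T)\|_{L^\infty}^2)=O(\delta^2\ell^2)$. Therefore
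\begin{equation}\label{ME}
M=\int d\mu_*+O(\delta^{5/4}),\qquad E=\int k^2d\mu_*+O(\delta^{5/4}).
\end{equation}
For $1\le\kappa\le\kappa_1$, the integral on the right of \eqref{mono} equals $\operatorname{Re}\la a(D-k_*)u(T),u(T)\ra$, where $a=\Lambda'((x-2k_*T)/\sqrt T)$. Here $a_x=O(T^{-1/2})$ and
\[
a\cdot(x/2T-k_*)=(x/2T-k_*)_++O(T^{-1/2}).
\]
So this integral is $\int(k-k_*)_+d\mu_*+O(\delta^{5/4})$. Choose $\eta=\delta^{-9/8}$. Then $\eta^{-1}=\delta^2\eta^3T^{-1}=\delta^{9/8}$, and \eqref{mono} and its reflection give
\begin{equation}\label{calls}
\int(|k|-\kappa)_+\,d(\mu_+-\mu_*)\ge-C\delta^{9/8},\qquad1\le\kappa\le\kappa_1.
\end{equation}

Consider the even convex function
\[
\chi_0(k)=\max\Big\{-C_0^2,\ \max_{\kappa_0\le\kappa\le\kappa_1}(2\kappa|k|-\kappa^2)\Big\}.
\]
It satisfies $\chi_0\le k^2$, with equality on $\Omega$. It equals $-C_0^2$ on $[-1,1]$, by the choice of $\kappa_0$. Lemma \ref{lem:energy} and \eqref{ME} give
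\begin{equation}\label{upper}
\int\chi_0\,d(\mu_+-\mu_*)\le C\delta^{9/8}.
\end{equation}
Fix $\tau>0$ with $\tau\|g''\|_{L^\infty}\le2$. Both functions $\chi=\chi_0\pm\tau g$ are convex, and
\[
\chi(k)=\chi(0)+\int_{[1,\kappa_1]}(|k|-\kappa)_+\,d\chi'(\kappa).
\]
So \eqref{ME} and \eqref{calls} give $\int(\chi_0\pm\tau g)\,d(\mu_+-\mu_*)\ge-C\delta^{9/8}$. Combining this with \eqref{upper} proves \eqref{goal}.
\end{proof}

\section{The inverse problem}
In this section we recover $V$ and $c$. We take $C_0$ large enough for both equations, and so large that $\kappa_0>1/\epsilon$.

\subsection{The four-wave amplitude}
We write $\int^*$ for the Abel limit of an integral over $\R$, obtained by inserting $e^{-\alpha|x|}$ and letting $\alpha\downarrow0$. For $h\in BV$ and $\xi\ne0$, integration by parts gives
\begin{equation}\label{abel}
\cA(h,\xi):=\int^*h\,e^{i\xi x}dx=\frac i\xi\int e^{i\xi x}dh(x).
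\end{equation}
The regularized integrals are $O(\|h\|_{BV}/|\xi|)$, uniformly in $\alpha$.

Call $(k_1,\dots,k_4)$ a \emph{resonant quadruple} if the numbers $|k_j|$ are distinct and larger than $\kappa_0$, and $k_1^2-k_2^2+k_3^2-k_4^2=0$. No sum $\pm k_1\pm k_2\pm k_3\pm k_4$ then vanishes, since a pair of numbers is determined by its sum and the sum of its squares. Note that $c\in BV$. By \eqref{ABbound} and \eqref{abel} we may therefore define
\[
K(k_1,k_2,k_3,k_4)=\int^*c\,\psi_1\bar\psi_2\psi_3\bar\psi_4\,dx,\qquad\psi_j=\psi(\cdot,k_j).
\]

\begin{proposition}\label{prop:K}
Under the hypotheses of Theorem \ref{thm:unique}, $K=\tilde K$ on all resonant quadruples.
\end{proposition}

\begin{proof}
The substitution $u=\varepsilon U$ turns \eqref{main} into \eqref{norm}, with $\delta=\varepsilon^{2n}$ and $F=\rho^nb(x,\varepsilon^2\rho)$. Hypotheses (H1)--(H3) hold. If $U$ has incoming profile $\phi$, then $u$ has incoming profile $\varepsilon\phi$, which lies in $\cP_\epsilon$ for small $\varepsilon$. By \eqref{L2}, replacing $F$ by $c\rho^n$ changes the time integral in \eqref{born} by $O(\varepsilon^2)$. Thus $Q_T-\tilde Q_T\to0$ as $T\to\infty$, where
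\begin{equation}\label{QT}
Q_T=\operatorname{Im}\int_{-T}^T\!\int c\,|w[\phi]|^{2n}w[\phi]\,\overline{w[g\phi]}\,dx\,dt.
\end{equation}

Fix a resonant quadruple and $k_5>|k_1|+\dots+|k_4|$, and take $\kappa_1>k_5$. Let $\phi_j\ge0$ be a narrow bump function with $\phi_j(k_j)>0$, and put $w_j=w[\phi_j]$. Take $\phi=\sum_{j=1}^5s_j\phi_j$ with $s_j\in\C$. Choose $g$ equal to $1$ on the support of $\phi_4$ and to $0$ on the other supports. Then $Q_T-\tilde Q_T$ is a polynomial in $(s,\bar s)$ of fixed degree, so its coefficients tend to zero. The coefficient of $s_1\bar s_2s_3\bar s_4|s_5|^{2n-2}$ shows that
\begin{equation}\label{five}
\iint c\,w_1\bar w_2w_3\bar w_4|w_5|^{2n-2}\,dx\,dt
\end{equation}
is the same for both equations. This integral converges absolutely. Indeed, $\phi_1^\pm$ and $\phi_2^\pm$ have disjoint supports, so \eqref{L3} gives $\|w_1w_2\|_{L^1_x}\lesssim\la t\ra^{-1/2}$, while $|w_3w_4|\lesssim\la t\ra^{-1}$.

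Insert $e^{-\alpha|x|}$ in \eqref{five} and integrate first in $t$. For fixed $x$, each $w_j$ is the Fourier transform of a $C_c^1$ function of the energy $k^2$. The $t$-integral therefore restricts the $2n+2$ energies to the hyperplane on which their alternating sum is zero. Next integrate in $x$ and let $\alpha\downarrow0$. All spatial frequencies that occur stay away from zero, so \eqref{abel} applies with uniform bounds.

Thus \eqref{five} is the integral over this hyperplane of a continuous function, namely the Abel integral of $c$ times $2n+2$ eigenfunctions. The weight is nonnegative, not identically zero, and independent of the equation. Shrinking the bumps, we see that
\[
\int^*c\,\psi_1\bar\psi_2\psi_3\bar\psi_4\,|\psi(\cdot,k_5)|^{2n-2}dx
\]
is the same for both equations. For $n=1$ this is $K$. For $n\ge2$ it tends to $K$ as $k_5\to\infty$, since the coefficients of $\psi(\cdot,k_5)$ satisfy $A\to1$ and $B\to0$ in $BV$.
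\end{proof}

The remaining subsections prove the following statement.

\begin{proposition}\label{prop:KV}
If $K=\tilde K$ on all resonant quadruples, then $c=\tilde c$ and $V=\tilde V$.
\end{proposition}

\subsection{Recovery of $c$ and of the tails of $V$}
Put
\[
P(x)=\int_{y<x}dV(y),\qquad\Sigma(x)=\sum_{y<x}V(\{y\})^2,\qquad d\Theta=c\,dV+(3c'P+c\,\Sigma)\,dx.
\]
For fixed $\xi>0$ and large $\nu$, let $K_\nu$ be the value of $K$ at
\[
k_{1,3}=\nu+\tfrac\xi4\pm\sqrt{\nu\xi},\qquad k_{2,4}=\nu-\tfrac\xi4\pm\sqrt{2\nu\xi}.
\]
This quadruple is resonant, and $k_1-k_2+k_3-k_4=\xi$.

\begin{lemma}\label{lem:high}
We have $K_\nu=\cA(c,\xi)+O(\nu^{-2})$ and
\begin{equation}\label{high}
\lim_{R\to\infty}\frac1R\int_R^{2R}\nu^2\big(K_\nu-\cA(c,\xi)\big)\,d\nu=-\frac12\int^*e^{i\xi x}\,d\Theta(x).
\end{equation}
\end{lemma}

\begin{proof}
Iterate \eqref{AB} with $\ba=(1,0)$. With our convention for atoms, $\int_{y<x}P\,dV=P(x)^2/2$ whenever $x$ is not an atom. So, as elements of $BV$,
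\begin{equation}\label{expand}
A=\exp\Big(\frac P{2ik}-\frac{Y_k}{4k^2}\Big)+O(k^{-3}),\qquad B=\frac1{2ik}\int_{y>x}e^{2iky}dV(y)+O(k^{-2}),
\end{equation}
where
\[
Y_k(x)=\int_{y<x}\int_{z>y}e^{2ik(z-y)}\,dV(z)\,dV(y).
\]
Substitute $\psi_j=A_je^{ik_jx}+B_je^{-ik_jx}$ in $K_\nu$, and apply \eqref{abel} to the sixteen terms.

A term with exactly two factors $B$ has amplitude $O_{BV}(\nu^{-2})$ and frequency of size $\gtrsim\sqrt\nu$. A term with more factors $B$ has amplitude $O_{BV}(\nu^{-3})$ and frequency of size at least $\xi$. All these terms are $o(\nu^{-2})$.

The term containing only $B_1$ equals
\[
\frac i{\xi-2k_1}\int e^{i(\xi-2k_1)x}\big(c\,dB_1+B_1c'\,dx\big)+O(\nu^{-3})=\frac1{4\nu^2}\int c\,e^{i\xi x}dV+o(\nu^{-2}).
\]
Here the part with $c'$ is $o(\nu^{-2})$ by \eqref{expand}, Fubini's theorem and the Riemann--Lebesgue lemma. The other three terms with one factor $B$ give the same result.

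For the term without $B$, write $k_j=\nu+e_j$. The alternating sums of $e_j$ and $e_j^2$ are $\xi$ and $-2\nu\xi$. Hence
\[
\frac1{k_1}-\frac1{k_2}+\frac1{k_3}-\frac1{k_4}=-\frac{3\xi}{\nu^2}+O(\nu^{-5/2}),
\]
and \eqref{expand} gives
\[
A_1\bar A_2A_3\bar A_4=1+\frac{3i\xi}{2\nu^2}P-\frac1{4\nu^2}\big(Y_{k_1}+\bar Y_{k_2}+Y_{k_3}+\bar Y_{k_4}\big)+o_{BV}(\nu^{-2}).
\]
Since $dk_j/d\nu\to1$, the average of $e^{2ik_j(z-y)}$ over $R\le\nu\le2R$ tends to zero unless $z=y$. By dominated convergence, the average of $Y_{k_j}$ tends to $\Sigma/2$ in $BV$. So the left side of \eqref{high} equals
\[
\int c\,e^{i\xi x}dV+\frac{3i\xi}2\cA(cP,\xi)-\frac12\cA(c\Sigma,\xi).
\]
By \eqref{abel}, the middle term is $-\frac32\int e^{i\xi x}(c\,dV+c'P\,dx)$. This proves \eqref{high}.
\end{proof}

\begin{remark}
If $V$ is a function, then $Y_k\to0$ and no averaging is needed. If also $c\equiv\lambda$, we obtain the reconstruction formula
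\[
\int e^{i\xi x}V(x)\,dx=-\frac2\lambda\lim_{\nu\to\infty}\nu^2K_\nu.
\]
Bound states play no role in it.
\end{remark}

Suppose now that $K=\tilde K$. Lemma \ref{lem:high} gives $\int e^{i\xi x}(c'-\tilde c')\,dx=0$ for $\xi>0$, and by conjugation for $\xi<0$. Both coefficients tend to $\lambda$, so $c=\tilde c$.

Next, $\Theta-\tilde\Theta$ is the sum of a finite real measure and a $BV$ function that vanishes near $-\infty$. The Fourier transform of its derivative is continuous, and it vanishes for $\xi\ne0$ by \eqref{high} and \eqref{abel}. So $\Theta-\tilde\Theta$ is a constant, which must be zero.

On a half-line near $-\infty$, the coefficient $c$ has no zeros, $V$ and $\tilde V$ are functions, and $\Sigma=\tilde\Sigma=0$. There $\Theta=\tilde\Theta$ says that $(c^3(P-\tilde P))'=0$. Hence $P=\tilde P$ on this half-line. The reflection $x\mapsto-x$ only changes the signs of the $k_j$, so the same argument applies near $+\infty$. Thus, for some $L>1$,
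\begin{equation}\label{tails}
V=\tilde V\quad\text{on }\{|x|>L-1\}.
\end{equation}

\subsection{Recovery of the scattering matrix}
Because $c$ may vanish on intervals, $\Theta$ need not determine $V$. We therefore take a second limit, in which only two of the four waves are fast.

\begin{lemma}\label{lem:S}
If $K=\tilde K$ on all resonant quadruples, then $S(k)=\tilde S(k)$ for all large $k$.
\end{lemma}

\begin{proof}
Fix $k>\kappa_0$, $\omega>0$ and $\ba,\bb\in\C^2$. For small $\tau$ put
\[
\Psi=\psi_\ba(\cdot,k+\omega)\,\overline{\psi_\bb(\cdot,k)},\qquad\cJ(\tau)=\int^*c\,\Psi\,e^{i\tau x}dx.
\]
This is a sum of four terms $\cA(h,\xi+\tau)$, with $\xi\in\{\pm\omega,\pm(2k+\omega)\}$ and $|dh|\lesssim|c'|\,dx+d|V|$. The last measure has a finite first moment, so $\cJ$ is $C^1$ near $0$.

Let $k_3=\nu$, $k_4=(\nu^2+(k+\omega)^2-k^2)^{1/2}$ and $\tau=k_3-k_4$. Then $|\tau|$ is comparable to $1/\nu$ as $\nu\to\infty$. The integral $\int^*c\,\Psi\psi_3\bar\psi_4\,dx$ is a linear combination of the four values $K(\pm(k+\omega),\pm k,k_3,k_4)$, with coefficients depending only on $\ba$ and $\bb$.

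By \eqref{expand}, $A_3\bar A_4=1+O_{BV}(\nu^{-2})$ and $B_3\bar B_4=O_{BV}(\nu^{-2})$. The mixed terms have amplitude $O_{BV}(1/\nu)$ and frequency of size $\nu$. Hence
\[
\int^*c\,\Psi\psi_3\bar\psi_4\,dx=\cJ(\tau)+O(\tau^2).
\]
It follows that $\cJ(0)$ and $\cJ'(0)$ are the same for both equations.

Now let $\omega\to0$. We have $|(1-is)e^{is}-1|\lesssim\min(s^2,|s|)$. By dominated convergence,
\[
\partial_\xi\cA(h,\xi)=-\frac i{\xi^2}\int(1-i\xi x)e^{i\xi x}dh=-\frac i{\xi^2}\big(h(+\infty)-h(-\infty)+o(\xi)\big)
\]
as $\xi\to0$, uniformly for the functions $h$ above. The terms with $\xi=\pm(2k+\omega)$ contribute $O(1)$ to $\cJ'(0)$. In the other two terms, $h$ is $c$ times the product of the two coefficients $A$, or of the two coefficients $B$. Their limits at $\pm\infty$ are given by the scattering matrix. With $J=\operatorname{diag}(1,-1)$ we find
\[
i\omega^2\cJ'(0)=\lambda\,\big\la\big(S(k)^*JS(k+\omega)-J\big)\ba,\bb\big\ra_{\C^2}+o(\omega).
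\]
Since $\lambda\ne0$, the matrices $S^*JS$ and $S^*JS'$ are the same for both equations. For large $k$ the matrix $S$ is invertible, so
\[
S^{-1}S'=(S^*JS)^{-1}S^*JS'=\tilde S^{-1}\tilde S'.
\]
Thus $S\tilde S^{-1}$ is constant for large $k$, and it tends to $\mathrm{Id}$.
\end{proof}

\subsection{Recovery of the potential}
It is known that information on the tails of a potential can replace bound state data; see for instance \cite{RS}. We give the argument for measures, following the method of Levinson and Bennewitz \cite{Le,Be}.

\begin{proof}[Proof of Proposition \ref{prop:KV}]
We have already shown that $c=\tilde c$. For large $k$, Lemma \ref{lem:S} shows that $(A,B)$ and $(\tilde A,\tilde B)$ have the same limits at $\pm\infty$. By \eqref{tails}, on $\{|x|>L-1\}$ they solve the same linear system with integrable coefficients. So $\psi_\ba=\tilde\psi_\ba$ there, for every $\ba$. Hence the transfer matrices from $-L$ to $L$ for the equations $-s''+Vs=zs$ and $-s''+\tilde Vs=zs$ agree for large positive $z$. They are entire in $z$, so they agree for all $z\in\C$.

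Let $s_\pm(x,z)$ be the solutions with $s_\pm=0$ and $s_\pm'=1$ at $x=\pm L$. Then $\Delta(z)=s_-(L,z)$ and $s_-'(L,z)$ are the same for both potentials. The zeros of $\Delta$ are the Dirichlet eigenvalues, and they are simple. At such a zero, $s_-=s_-'(L)s_+$ and $\tilde s_-=s_-'(L)\tilde s_+$. So, for fixed $x\in(-L,L)$, the function
\[
G(z)=\frac{(s_-\tilde s_+-\tilde s_-s_+)(x,z)}{\Delta(z)}
\]
is entire. Volterra iteration gives, for large complex $k$,
\[
s_\pm(x,k^2)=k^{-1}\sin k(x\mp L)+O\big(|k|^{-2}e^{|\operatorname{Im}k||x\mp L|}\big).
\]
Therefore $G(k^2)=O(1/|k|)$ on the circles $|k|=(m+\frac12)\pi/(2L)$, $m\to\infty$, and so $G\equiv0$.

Take $z$ so negative that $\Delta(z)\ne0$ and $s_+,\tilde s_+<0$ on $(-L,L)$. Then $s_-/s_+=\tilde s_-/\tilde s_+$. Differentiating gives $\Delta/s_+^2=\Delta/\tilde s_+^2$, so $s_+=\tilde s_+$. The differential equations now show that $V=\tilde V$ on $(-L,L)$.
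\end{proof}

\section{Recovery of the nonlinearity and rigidity}
To reach all amplitudes we concentrate waves at a point and reduce to Gaussian data, as in \cite{KMV1,KMV2}. Those papers measure a space-time integral of the nonlinearity directly. Without phases we only see the variation of such an integral, so an additional step is needed.

\begin{lemma}\label{lem:d}
Let $d$ be real and continuous on $[0,\infty)$, with $d(\rho)=O(\rho^2)$ as $\rho\to0$. Suppose that
\[
\operatorname{Im}\iint d\big(|w_0[\phi]|^2\big)\,w_0[\phi]\,\overline{w_0[k^4\phi]}\,dx\,dt=0
\]
for all $\phi\in C_c^\infty((\kappa_0,\infty))$. Then $d\equiv0$.
\end{lemma}

\begin{proof}
Put $\Gamma(\rho)=\int_0^\rho d$ and $\mathcal G(\phi)=\iint\Gamma(|w_0[\phi]|^2)\,dx\,dt$. The hypothesis says that $\mathcal G(e^{isk^4}\phi)$ has zero derivative in $s$. Let $v_s=w_0[e^{isk^4}\phi]$. The phase $sk^4-tk^2+xk$ has third derivative $24sk$. So van der Corput's lemma gives $\|v_s\|_{L^\infty_{t,x}}\lesssim s^{-1/3}$ as $s\to\infty$. As in \cite{Fe}, the Hausdorff--Young inequality gives
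\[
\|v_s^2\|_{L^{5/2}_{t,x}}^{5/3}\lesssim\iint|\phi(k)\phi(k')|^{5/3}|k-k'|^{-2/3}\,dk\,dk'<\infty,
\]
uniformly in $s$. Hence $|\mathcal G(\phi)|\lesssim\|v_s\|_{L^6_{t,x}}^6\to0$, that is, $\mathcal G(\phi)=0$.

By Galilean invariance, $\mathcal G$ vanishes on all of $C_c^\infty(\R)$. By the $L^6_{t,x}$ Strichartz estimate it is continuous on $L^1\cap L^2$, so it vanishes on Gaussians. The free wave with initial value $\sqrt\alpha\,e^{-x^2/2}$ has density $\alpha\la\tau\ra^{-1}e^{-x^2/\la\tau\ra^2}$, where $\tau=2t$. Thus, for all $\alpha>0$,
\[
\int\la\tau\ra\,h\big(\alpha/\la\tau\ra\big)\,d\tau=0,\qquad h(\alpha):=\int\Gamma(\alpha e^{-y^2})\,dy.
\]

We now use the injectivity of the Abel transform twice. Suppose that $q$ is continuous on a half-line $(r_0,\infty)$, is integrable at $+\infty$, and satisfies $\int q(r+y^2)\,dy=0$ for $r>r_0$. Then
\[
\pi\int_r^\infty q=\iint q(r+y^2+y'^2)\,dy\,dy'=0,
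\]
so $q=0$.

Put $h_1(r)=r^{1/2}h(r^{-1/2})$. The Gaussian identity becomes $\int h_1(r+y^2)\,dy=0$ for $r>0$. As $r\to\infty$ we have $h_1=O(r^{-1})$ and $h_1'=O(r^{-2})$. Taking $q=h_1'$ shows that $h_1=0$, so $h=0$. Taking $q(r)=\Gamma(e^{-r})$ then shows that $\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Propositions \ref{prop:K} and \ref{prop:KV}, $V=\tilde V$ and $c=\tilde c$. In particular $f-\tilde f=O(\rho^2)$ for bounded $\rho$, uniformly in $x$. Fix $x_0$, and for small $\sigma>0$ substitute
\[
u(t,x)=U\big(t/\sigma^2,(x-x_0)/\sigma\big).
\]
Then $U$ solves \eqref{norm} with $\delta=\sigma^2$, with $F(x,\rho)=f(x_0+\sigma x,\rho)$, and with the potential $V_\sigma$ defined by
\[
\int\chi\,dV_\sigma=\sigma\int\chi\Big(\frac{y-x_0}\sigma\Big)dV(y).
\]
We have $\|V_\sigma\|=\sigma\|V\|$ and $\int\la x\ra\,d|V_\sigma|\le\int\la y-x_0\ra\,d|V|(y)$. After increasing $C_0$ in terms of $x_0$, hypotheses (H1)--(H3) hold uniformly in $\sigma$.

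If $U$ has incoming profile $\phi\in C_c^\infty((\kappa_0,\infty))$, then $u$ has incoming profile
\[
\sigma\phi(\sigma k)\exp\big(-ikx_0-i\lambda_*\sigma^2|\phi(\sigma k)|^2\log\sigma\big).
\]
This profile is the same for both equations, and it lies in $\cP_\epsilon$ for small $\sigma$. The outgoing spectra of $u$ and $U$ differ by a dilation and a factor $\sigma$. Apply Proposition \ref{prop:born} to both equations, with $\kappa_1$ large and $g=k^4$ on $\operatorname{supp}\phi$. Writing $w_\sigma[\,\cdot\,]$ for the wave packets of $V_\sigma$, we get
\begin{equation}\label{pulse}
\operatorname{Im}\int_{-T}^T\!\int(f-\tilde f)\big(x_0+\sigma x,|w_\sigma[\phi]|^2\big)\,w_\sigma[\phi]\,\overline{w_\sigma[k^4\phi]}\,dx\,dt\longrightarrow0
\end{equation}
as $\sigma\to0$, where $T=\sigma^{-5}$.

By \eqref{L2}, the inner integral is $O(\la t\ra^{-2})$, uniformly in $\sigma$. By \eqref{L1}, the wave packets converge in $H^1$ to the free ones. Dominated convergence shows that $d=(f-\tilde f)(x_0,\cdot)$ satisfies the hypothesis of Lemma \ref{lem:d}. Hence $f(x_0,\cdot)=\tilde f(x_0,\cdot)$, and $x_0$ was arbitrary.
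\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By hypothesis, in both of our scalings the imaginary part of the time integral in \eqref{born} tends to zero. If $n\ge2$, then $f=O(\rho^2)$ and \eqref{pulse} holds with $\tilde f=0$. Lemma \ref{lem:d} gives $f\equiv0$, which contradicts $\lambda\ne0$. So $n=1$.

The quantity $Q_T$ in \eqref{QT} tends to zero, so the proof of Proposition \ref{prop:K} gives $K=0$. By \eqref{abel}, the amplitude of the equation with $\tilde V=0$ and $\tilde c=\lambda$ also vanishes. Proposition \ref{prop:KV} gives $V=0$ and $c=\lambda$.

All wave packets are therefore free, and $Q_T$ is the contribution of $\lambda\rho$ to the Born integral for short pulses. Since $Q_T\to0$, we obtain \eqref{pulse} with $\tilde f=\lambda\rho$. Lemma \ref{lem:d} gives $f(x,\rho)=\lambda\rho$.
\end{proof}

\end{document}
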